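\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Lip}{\operatorname{Lip}_1}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\PP}{\mathbf P}
\newcommand{\WW}{\mathbf W}
\newcommand{\GG}{\mathbb G}
\newcommand{\D}{\mathcal D}
\newcommand{\hr}{\hat\rho}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\title{Order isomorphisms of 1-Lipschitz functions:\\ compact spaces, geodesic spaces, and Lorentz boosts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study order isomorphisms between sets of 1-Lipschitz real functions, without assuming linearity, convexity or commutation with constants. We prove a metric version of Kaplansky's theorem: every compact metric space is determined up to scale by the ordered set of its 1-Lipschitz functions. The same holds for complete geodesic spaces containing no line, but it fails for a pair of normed planes. We also classify the complete geodesic spaces admitting an order isomorphism that does not come from a similarity. They are of three types, modelled on graphs, spheres and Minkowski space. This extends the Alexandrov--Zeeman theorem to geodesic spaces, with no assumption of smoothness, curvature or local compactness.\\

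\noindent MSC classes: 06D50, 46E05, 51F30, 53C23, 53C50.
\end{abstract}

\paragraph{\bf Context.} The order on the continuous functions determines a compact Hausdorff space \cite{Ka}. The order on the convex functions determines the affine structure, which explains the uniqueness of the Legendre transform \cite{AM}. For a metric space $X$, the natural candidate is the set $\Lip(X)$ of 1-Lipschitz functions $X\to\R$. Aubin-Frankowski and Gaubert \cite{AG} showed that its order isomorphisms come from isometries \emph{provided that they commute with the addition of constants}. They pointed out that no result was available without a condition of this kind. We ask what the order alone knows about the metric.

\paragraph{\bf Main results.} All metric spaces are complete and have at least two points. A \emph{similarity} is a bijection $\phi:X\to Y$ multiplying all distances by some $\lambda>0$. It gives the order isomorphisms $Jf=c+\lambda f\circ\phi^{-1}$, $c\in\R$, which we call \emph{standard}. Three types of spaces have other ones.
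\begin{itemize}
\item \emph{Graph type}: a connected metric graph whose edges all have the same length (loops, multiple edges and infinite degrees are allowed), or a \emph{star} of half-lines glued at their origins.
\item \emph{Spherical type}: up to scale, a connected bipartite graph in which each edge has been replaced by the spherical suspension of a nonempty metric space $Z$ of diameter at most $\pi$. The space $Z$ may depend on the edge and may be a point. Its suspension is $[0,\pi]\times Z$ with
\begin{equation}\label{eq:cos}
\cos d\big((r,z),(r',z')\big)=\cos r\cos r'+\sin r\sin r'\cos d(z,z'),
\end{equation}
and its two poles are glued to the ends of the edge.
\item \emph{Lorentzian type}: a set $\R\times Z$ with a metric $d((r,z),(r',z'))=D_{z,z'}(r'-r)$, where $D_{z,z}=|\cdot|$ and all the epigraphs $\{(r,t)\,|\,t\ge D_{z,z'}(r)\}$ are invariant under one boost
\[\Lambda_\theta(r,t)=(r\cosh\theta+t\sinh\theta,\ r\sinh\theta+t\cosh\theta),\qquad\theta\neq0.\]
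Every $\ell^2$-product $\R\times Z$ is an example.
\end{itemize}

\begin{Theorem}[Classification]\label{thm:A}
For a geodesic space $X$, the following statements are equivalent:
\begin{enumerate}
\item[i)] there is a non-standard order isomorphism from $\Lip(X)$ onto some $\Lip(Y)$;
\item[ii)] $\Lip(X)$ has a non-standard order automorphism;
\item[iii)] $X$ is of graph, spherical or Lorentzian type.
\end{enumerate}
\end{Theorem}

\begin{Theorem}[The order determines the metric]\label{thm:B}
Assume that $\Lip(X)$ and $\Lip(Y)$ are order isomorphic. Then $X$ and $Y$ are similar in each of the following cases:
\begin{enumerate}
\item[a)] $X$ is compact;
\item[b)] $X$ is geodesic and not of Lorentzian type, for instance if it contains no line.
\end{enumerate}
However, there are two normed planes that are not similar and whose sets of 1-Lipschitz functions are order isomorphic.
\end{Theorem}

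In the case left out by b), Theorem~\ref{thm:C} shows that every non-standard isomorphism is a Lorentz boost, unless $X$ is a line. We make no claim about spaces that are neither compact nor geodesic.

\begin{table}[h]\centering\small
\caption{The exceptional geodesic spaces}
\begin{tabular}{c|c|c|c}
Type & Examples & Non-standard maps built from & Determined up to scale\\\hline
graph & interval, circle, regular tree & homeomorphisms of $\R$ & yes\\
spherical & sphere, hemisphere & M\"obius maps & yes\\
Lorentzian & Hilbert space, cylinder & boosts & not always
\end{tabular}
\end{table}

\paragraph{\bf Related work.} On the side of function spaces, the lattice of \emph{all} Lipschitz functions on a bounded space determines it up to bi-Lipschitz homeomorphism \cite{CC}; see \cite{LT} for unbounded spaces. For functions with Lipschitz constant at most one, the isomorphisms were known when they preserve convex combinations \cite{CJ,DJV} or commute with constants \cite{AG}. Our first step borrows from \cite{AG,AGW} the idea of looking at irreducible elements and discarding those at infinity.

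That step leads to an ordered set $X\times\R$ which is known in domain theory through formal balls \cite{EH}, and in Lorentzian geometry as a product spacetime \cite{BORS}. Zhao and Xu \cite{ZX} recover a geodesic metric from formal balls with a prescribed discrete set of radii. For Euclidean $X$, the automorphisms of $X\times\R$ are given by the theorem of Alexandrov and Zeeman \cite{Al,Ze}, which has extensions to cones in vector spaces \cite{LGI}. Smooth spacetimes that are static in several ways are studied with Killing fields in \cite{GO,CDGW}, where the Minkowski and anti-de Sitter planes and the group $SL_2(\R)$ appear, as they do here. We have neither a linear nor a differentiable structure, and we argue with time reflections instead. Our two normed planes are related to the convex curves with several projective centres of Kelly and Straus \cite{KS}.

\paragraph{\bf Structure of the article.} Section~\ref{sec:1} translates the problem to $X\times\R$. Section~\ref{sec:2} analyses its reflections and proves Theorem~\ref{thm:A}. Section~\ref{sec:3} proves Theorems~\ref{thm:B} and~\ref{thm:C}.

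\section{Preliminaries}\label{sec:1}

\textbf{Notation:} A geodesic is an isometric embedding of an interval, and a line is a geodesic defined on $\R$. Local geodesics also have unit speed. A point $x$ is \emph{between} $x_1$ and $x_2$ if $d(x_1,x)+d(x,x_2)=d(x_1,x_2)$. We order $M_X=X\times\R$ by
\[(x,t)\le(x',t')\iff d(x,x')\le t'-t.\]
We write $\ll$ when the inequality is strict, and call the pair \emph{null} when it is an equality. A \emph{null chain} is a triple $p\le q\le p'$ with $(p,p')$ null. Then $q$ lies over a point between those under $p$ and $p'$. The coordinate $t$ is the \emph{time}, the sets $\{x\}\times\R$ are \emph{worldlines}, and the sets $X\times\{t\}$ are \emph{slices}. We set $T_s(x,t)=(x,t+s)$ and $R_c(x,t)=(x,2c-t)$. Isomorphisms are order isomorphisms, and anti-isomorphisms reverse the order.

\begin{Lemma}\label{lem:dict}
The isomorphisms $J:\Lip(X)\to\Lip(Y)$ correspond bijectively to the isomorphisms $\Phi:M_X\to M_Y$, where $\Phi$ maps the hypograph of $f$ onto that of $Jf$. Every such $\Phi$ is a homeomorphism, preserves null pairs, and maps graphs of 1-Lipschitz functions onto such graphs. If $X$ is geodesic, so is $Y$.
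\end{Lemma}
The proof is in the Appendix. Composing with $R_0$ gives the same properties for anti-isomorphisms. The standard $J$ correspond to the maps $\Phi(x,t)=(\phi(x),\lambda t+c)$, which we also call standard.

\begin{Lemma}\label{lem:std}
Let $\Phi:M_X\to M_Y$ be an isomorphism.
\begin{enumerate}
\item[a)] If $t\circ\Phi=\lambda t+c$, then $\Phi$ is standard.
\item[b)] If $X$ is geodesic and $\Phi$ maps slices onto slices, then $\Phi$ is standard.
\item[c)] If $\Phi(o,t)=(o',g(t))$ for all $t$, and $\Phi(x,t)=(y,t')$, then $t'\pm d(y,o')=g(t\pm d(x,o))$. In particular $\Phi$ is standard if $g$ is affine.
\end{enumerate}
\end{Lemma}
\begin{proof}
a) After rescaling, $\Phi(x,t)=(\phi_t(x),t)$. Fix $x,t_0$ and $y=\phi_{t_0}(x)$. The functions $e(t)=d(\phi_t(x),y)$ and $e'(t)=d(x,\phi_t^{-1}(y))$ are 1-Lipschitz and vanish at $t_0$. Since null pairs are preserved, $e'(t\pm e(t))=e(t)$ and $e(t\pm e'(t))=e'(t)$. So if $e(t)=\epsilon>0$, then at each point of $t+\epsilon\Zz$ one of $e,e'$ equals $\epsilon$. This is impossible at a point within $\epsilon/2$ of $t_0$. Hence $\phi_t$ does not depend on $t$, and null pairs show that it is an isometry.

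b) Write $t\circ\Phi=g(t)$. If $d(x,x')=2\delta$, the earliest common upper bounds of $(x,t)$ and $(x',t)$ have time $t+\delta$, and the latest common lower bounds have time $t-\delta$. The same symmetry holds in $Y$. So $g(t+\delta)+g(t-\delta)=2g(t)$ for all small $\delta$, and $g$ is affine.

c) The points of the worldline of $o$ forming a null pair with $(x,t)$ are the $(o,t\pm d(x,o))$.
\end{proof}

In the plane $M_\R$ we call the first coordinate $r$ the \emph{level}, and we use the null coordinates $a=t+r$, $b=t-r$. Let $\WW$ be the group of increasing homeomorphisms of $\R$ commuting with the translation by $2\pi$. Let $\PP\subset\WW$ consist of the lifts of the M\"obius maps of the circle $\R/2\pi\Zz$. Its Lie algebra is spanned by the vector fields with coefficients $1,\cos,\sin$. Put $\PP^\pm=\PP\cup\PP\circ(-\id)$. We use the following results on transformation groups.

\begin{itemize}
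\item[(F1)] A second countable locally compact group acting continuously, faithfully and transitively on a connected manifold is a Lie group \cite{MZ}, \cite[\S1.6]{Tao}. If the manifold is $\R$, its Lie algebra has dimension at most two or is $\mathfrak{sl}_2(\R)$ \cite[\S4.1]{Gh}.
\item[(F2)] A closed transitive subgroup of $\operatorname{Homeo}_+(S^1)$ containing a non-constant path is conjugate to $SO(2)$, or to a finite cyclic cover of $PSL_2(\R)$ or of $\operatorname{Homeo}_+(S^1)$ \cite[Theorem 1.2]{GM}. The groups $PSL_2(\R)$ and $\operatorname{Homeo}_+(S^1)$ are simple \cite[\S4]{Gh}.
\end{itemize}
Let $K$ be the translation group, $\PP$ or $\WW$. For an increasing homeomorphism $g$ of $\R$,
\begin{equation}\label{eq:conj}
\text{if } g^{-1}T_sg\in K \text{ for all } s,\text{ then } g=\lambda k \text{ with } \lambda>0,\ k\in K.
\end{equation}
Indeed a flow of $\PP$ without fixed point is elliptic, hence conjugate in $\PP$ to a flow of translations. In the case of $\WW$, the map $gT_{2\pi}g^{-1}$ commutes with all translations, so it is one. By (F2) and \eqref{eq:conj}, a closed group of increasing homeomorphisms of $\R$ that contains all translations and commutes with a nontrivial one is, after a linear change of variable, one of these three groups.

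\section{Results on general geodesic spaces}\label{sec:2}

\begin{Definition}
A \emph{mirror} is an order reversing involution $\rho$ of $M_X$ whose fixed set is the graph of some $u\in\Lip(X)$. It is \emph{tilted} if $u$ is not constant.
\end{Definition}
An isomorphism $\Phi:M_X\to M_Y$ gives the mirrors $\rho_s=\Phi^{-1}R_s\Phi$ and the flow $T'_s=\Phi^{-1}T_s\Phi$, with $T'_{2s}=\rho_s\rho_0$. If $X$ is geodesic and $\Phi$ is not standard, some $\rho_s$ is tilted by Lemma~\ref{lem:std}.

In this section $X$ is geodesic, $\rho$ is a tilted mirror, and $p_x=(x,u(x))$. Distinct fixed points are incomparable, so $|u(x)-u(x')|<d(x,x')$ for $x\ne x'$. If $p$ lies below the graph of $u$, then $\rho p\ge p$. The model is the mirror of the plane
\[\hr(a,b)=(h^{-1}(b),h(a)),\]
where $h$ is a decreasing homeomorphism. It fixes the graph $t=v(r)$ defined by $h(v(r)+r)=v(r)-r$. For a local geodesic $\sigma$, we write $\iota(r,t)=(\sigma(r),t)$ and call the image of $\iota$ the \emph{sheet} of $\sigma$. Our first goal is to find a sheet on which $\rho$ acts as in the model.

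\subsection{Mirrors and their axes}

\begin{Lemma}\label{lem:wedge}
Assume that $Z=\{u=0\}$ is nonempty. Let $B=\rho R_0$, and let $u_n$ be the function of the mirror $B^nR_0$. Then $u_n$ converges to $u_\infty=\operatorname{sign}(u)\,d(\cdot,Z)$, whose graph is $B$-invariant. If $u(x)>0$ and $q_x=(x,u_\infty(x))$, then $Bq_x\ge q_x$. If $Bq_x=q_x$, then $x$ is a strict local maximum of $u_\infty$. Otherwise $x$ has a unique nearest point $z$ in $Z$, and $B^{-n}q_x\to(z,0)$.
\end{Lemma}
Conjugating by $R_0$ and $T_c$ gives the analogous statements where $u<0$, and for the sets $\{u=c\}$.
\begin{proof}
The maps $m_n=B^nR_0$, $n\in\Zz$, satisfy $m_{n+1}=m_nm_{n-1}m_n$ and $B=m_{n+1}m_n$. So they are mirrors, $m_n$ maps the graph of $u_{n-1}$ onto that of $u_{n+1}$, and $B$ maps the graph of $u_n$ onto that of $u_{n+2}$. Also $u_{-n}=-u_n$. Since $m_n$ fixes its own graph pointwise, $u_{n+1}-u_n$ has at each point the sign of $u_n-u_{n-1}$, hence that of $u$. The $u_n$ vanish on $Z$. So they converge to some $u_\infty\in\Lip(X)$ with the sign of $u$ and with $|u_\infty|\le d(\cdot,Z)$, and $B$ preserves the graphs of $\pm u_\infty$. If $u(x)>0$, the point $p=(x,u_n(x))$ satisfies $Bp=m_{n+1}p\ge p$. In the limit, $Bq_x\ge q_x$.

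Suppose that $Bq_x=q_x$ and $d(x,y)<u_\infty(x)+u_\infty(y)$. For large $n$ we have $(y,-u_n(y))\le q_x$. Applying $B^n=m_nR_0$ gives $(y,u_n(y))\le q_x$, whence
\begin{equation}\label{eq:peak}
u_\infty(y)=u_\infty(x)-d(x,y).
\end{equation}
So $x$ is a strict local maximum, and no point near $x$ has the same property.

Suppose that $Bq_x\neq q_x$. The sequence $B^{-n}q_x$ decreases and has positive times, so it converges to a fixed point $(z,u_\infty(z))\le q_x$ with $z\ne x$. Then $u_\infty(x)=u_\infty(z)+d(x,z)$, and \eqref{eq:peak} at $z$ excludes $u_\infty(z)>0$. Hence $z\in Z$ and $u_\infty(x)=d(x,z)=d(x,Z)$. Any nearest point $z'$ gives a fixed point $(z',0)\le q_x$, so $(z',0)\le(z,0)$ and $z'=z$. The formula for $u_\infty$ follows by density and symmetry.
\end{proof}

\begin{Lemma}\label{lem:local}
There is a geodesic $\sigma$, on an open interval $I_0$, such that $v=u\circ\sigma$ is not constant and $\rho\iota=\iota\hr$ on $A\times h(A)$. Here $A=\{v(r)+r\,|\,r\in I_0\}$, and $h$ is defined on $A$ by $h(v(r)+r)=v(r)-r$.
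\end{Lemma}
\begin{proof}
Translate time so that $u$ takes the value $0$ and positive values. Choose $x$ with $u(x)>0$ and $Bq_x\ne q_x$, and join $q_x$ to $Bq_x$ by an increasing path. Its images under the $B^n$, together with $(z,0)$, form a $B$-invariant increasing path in the graph of $u_\infty$. So there is a geodesic $\sigma:[0,L)\to X$ with $u_\infty(\sigma(s))=s$ such that the paths $\gamma^\pm(s)=(\sigma(s),\pm s)$ satisfy $\rho\gamma^-(s)=\gamma^+(\beta(s))$ for an increasing homeomorphism $\beta$. Put $v=u\circ\sigma$.

The local maximum values of $v$ form a countable set. Let $c>0$ be a value of $v$ outside this set, let $r_*$ be the first point where $v=c$, and set $z_*=\sigma(r_*)$. Take $\eta>0$ with $10\eta<r_*-c$ and $r_*+2\eta<L$. Let $F$ be the set of points between $\sigma(r_*-2\eta)$ and $\sigma(r_*+2\eta)$. For $x\in F$, call $r(x)=u_\infty(x)$ its level, and put $s^\pm=(r(x)\pm u(x))/2$. Since $d(x,z_*)\le4\eta$, we have $0<s^\pm<r_*-2\eta$. Therefore $p_x\le\gamma^+(s)$ iff $s\ge s^+$, and $\gamma^-(s)\le p_x$ iff $s\ge s^-$. This gives $\beta(s^-)=s^+$. That equation determines $u(x)$ from $r(x)$, so $u=v\circ r$ on $F$.

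\emph{Step 1: vertices.} Let $x_1,x_2\in F$ have levels $r_1<r_2$, with $d(x_1,x_2)=r_2-r_1$. A \emph{lower} (resp.\ \emph{upper}) \emph{vertex} is a point of $M_X$, over a point between $x_1$ and $x_2$, that forms null pairs with $p_{x_1}$ and $p_{x_2}$ and lies below (resp.\ above) both. The levels of the lower and upper vertices are
\[\tfrac12(r_1+r_2)\mp\tfrac12(v(r_2)-v(r_1)).\]
We claim that $\rho$ maps each lower vertex $w$ to an upper vertex. The chains $w\le p_{x_1}\le\gamma^+(s_1^+)$ and $\gamma^-(s_2^-)\le w\le p_{x_2}$ are null. Hence so are
\[\gamma^-(s_1^-)\le p_{x_1}\le\rho w\qquad\text{and}\qquad p_{x_2}\le\rho w\le\gamma^+(s_2^+).\]
Let $\rho w$ lie over $x'$. By the second chain, $x'$ is between $\sigma(s_2^+)$ and $x_2$. Since $s_1^-\le s_2^+$, we get $d(\sigma(s_1^-),x')\le r_2-s_1^--d(x',x_2)$. By the first chain, the left side equals $r_1-s_1^-+d(x_1,x')$. So $x'$ is between $x_1$ and $x_2$, as claimed.

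\emph{Step 2: $z_*$ is the only point of level $r_*$ between $\sigma(r_*-\eta)$ and $\sigma(r_*+\eta)$.} Let $x$ be between $\sigma(r_*-2\eta)$ and $z_*$, with $r_*-\eta\le r(x)<r_*$. By the intermediate value theorem, $(x,c-d(x,z_*))$ is a lower vertex of $(x_1,z_*)$ for some $x_1$ between $\sigma(r_*-2\eta)$ and $x$. By Step 1,
\[\rho R_c\big(x,c+d(x,z_*)\big)=\big(x',c+d(x',z_*)\big),\qquad r(x')=r(x)+c-v(r_1),\]
where $x'$ satisfies the same conditions as $x$. Iterate, starting from $w=(\sigma(r_*-\eta),c+\eta)$. The increments $c-v(r_1)$ are positive and summable, so $r_1\to r_*$ and $(\rho R_c)^nw\to p_{z_*}$. If $z$ is any point as in the statement, $p_z\le w$ and $p_z$ is fixed by $\rho R_c$. Hence $p_z\le p_{z_*}$ and $z=z_*$.

\emph{Step 3: uniqueness of geodesics.} For small $\tau>0$, the point $(z_*,c+\tau)$ is an upper vertex of $(\sigma(r_1),\sigma(r_2))$ for some $r_1<r_*<r_2$, which depend continuously on $\tau$ and tend to $r_*$ as $\tau\to0$. Let $\tilde\sigma$ be any geodesic from $\sigma(r_*-\eta)$ to $\sigma(r_*+\eta)$, parametrized by the level. Its lower vertex for the levels $r_1,r_2$ is mapped to $(z_*,c+\tau)$, by Steps 1 and 2. As $\rho$ is injective, $\tilde\sigma$ and $\sigma$ agree at the level $r_*-v(r_2)+v(r_1)$. By the choice of $c$, we have $v(r_2)>c>v(r_1)$ for arbitrarily small $\tau$. So these levels cover an interval $I_0=(r_*-\eta',r_*)$, on which $v$ is not constant.

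Thus two points of $\sigma(I_0)$ are joined by a unique geodesic. By Step 1, $\rho$ exchanges their lower vertex $\iota(a_1,b_2)$ and their upper vertex $\iota(a_2,b_1)$, where $a_i=v(r_i)+r_i$ and $b_i=h(a_i)$.
\end{proof}

Let $\sigma:I\to X$ be a local geodesic on an open interval. Let $\D$ be the set of the finite pointwise limits of sequences of functions $d(y,\sigma(\cdot))$, $y\in X$. We say that $D\in\D$ has a \emph{corner} at $r_1$ if $D(r_1)>0$ and $r_1$ is the lower end of a maximal segment of slope $\pm1$ in the graph of $D$. We say that $\sigma$ is \emph{unbranched} at $r$ if every local geodesic that agrees with $\sigma$ on a one-sided neighbourhood of $r$ agrees with it near $r$.

\begin{Lemma}\label{lem:corner}
Assume that $\rho\iota=\iota\hr$ on an open convex $\hr$-invariant set $\Omega\subset I\times\R$. Call $r$ \emph{moving} if the level of $\hr(r,t)$, for $(r,t)\in\Omega$, depends on $t$. Then no $D\in\D$ has a corner at a moving level, and $\sigma$ is unbranched at every moving level.
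\end{Lemma}
\begin{proof}
Let $D=\lim d(y_n,\sigma(\cdot))$ have a corner at $r_1$. By symmetry, assume that $D(r)+r$ is constant on $[r_1-\eta,r_1]$ and larger for $r>r_1$. For $0<e<D(r_1)$, let $y_n'$ be at distance $e$ from $\sigma(r_1)$ on a geodesic to $y_n$. A subsequence gives $D_e\in\D$ with $D_e(r_1)=e$ and $D_e\ge D-D(r_1)+e$. So $D_e$ has a corner at $r_1$ as well, with the same $\eta$.

Let $t$ belong to a compact interval $K$ with $\{r_1\}\times K\subset\Omega$. The points $\rho(y'_n,t)$ are bounded, and $\rho$ preserves null pairs. Passing to a subsequence, we find $t'$ and $D'\in\D$ such that, within $\Omega$, $\hr$ maps the graphs of $t\pm D_e$ into those of $t'\mp D'$. The map $\hr$ exchanges the lines $a=\text{const}$ and $b=\text{const}$, and it preserves the left-right order along these graphs. Let $r^\pm$ be the level of $\hr(r_1,t\pm e)$. For each sign, it follows that $D'(r)+r$ is constant on an interval $[r^\pm-\eta',r^\pm]$ and larger to the right of it. Here $\eta'>0$ can be chosen independent of $t\in K$ and of small $e$. Since $r^+-r^-\to0$ uniformly as $e\to0$, we get $r^+=r^-$ for small $e$. So the level of $\hr(r_1,t)$ is $2e$-periodic on $K$ for all small $e$, hence constant. Thus $r_1$ is not moving.

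The moving levels form an open set. Let $r_0$ be one of them, and let a local geodesic $\tau$ agree with $\sigma$ on the left of $r_0$. For small $\epsilon$, the function $D=d(\tau(r_0+\epsilon),\sigma(\cdot))$ equals $r_0+\epsilon-r$ just to the left of $r_0$. As it has no corner, it keeps this form until it vanishes. So $\tau(r_0+\epsilon)=\sigma(r_0+\epsilon)$. The other side is symmetric.
\end{proof}

Suppose now that $h$ is defined on all of $\R$, with $v$ not constant. Let $\Pi$ be the closed set of the levels whose vertical line is preserved by $\hr$. If $\Pi\neq\emptyset$, we translate $r$ so that $0\in\Pi$. Then $h=h^{-1}$, and
\begin{equation}\label{eq:pole}
r\in\Pi\iff h(t+2r)=h(t)-2r\ \text{ for all }t.
\end{equation}
So $\Pi$ is $\emptyset$, $\{0\}$ or $L\Zz$, and $v$ is symmetric about each point of $\Pi$. Let $H$ be the free product of the groups $\{T_s\}$, $\{\id,R_0\}$ and $\{\id,\rho\}$. It acts on $M_X$, and on the plane with $\hr$ in place of $\rho$. For each component $I$ of $\R\setminus\Pi$, it preserves $I\times\R$. The orbits in this strip are unions of vertical lines and have interior points, so the action on it is transitive. An \emph{axis} of $\rho$ is a local geodesic $\sigma$ defined on such a component $I$, with $\rho\iota=\iota\hr$ on $I\times\R$. Axes are unbranched by Lemma~\ref{lem:corner}.

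\begin{Lemma}\label{lem:axis}
Every tilted mirror has an axis, for some $h$.
\end{Lemma}
\begin{proof}
In Lemma~\ref{lem:local} there are moving levels, because $v$ is not constant. Restrict $\sigma$ to an interval of them. Then extend it to a maximal unbranched local geodesic $\sigma:I'\to X$ on an open interval; this is possible since any two unbranched extensions agree. Call \emph{ray} a curve $s\mapsto(\tau(s),t_0\pm s)$ over a local geodesic $\tau$. Rays and their branching are defined by null pairs and the topology, so $\rho$ permutes the maximal unbranched rays. The null lines of $S=I'\times\R$ are mapped by $\iota$ to such rays, and each is determined by any of its segments.

For $a$ in an open interval $A$, $\rho$ maps a segment of the ray $a$ into the ray $b=h(a)$. So it maps the whole ray onto that ray. Parametrizing by time, we extend $\hr$ continuously to $S\cap\{a\in A\}$, with $\rho\iota=\iota\hr$. Since $\iota$ is locally an order embedding, $\hr$ maps the segments $b=\text{const}$ of this strip to null segments, along which $h(a)$ varies. Hence $\hr(a,b)=(k(b),h(a))$ on the strip, with $k$ continuous and decreasing on $A-2I'$. We now exchange the roles of $a$ and $b$, and repeat. Each round enlarges the intervals by at least $2|I'|$ on each side. In the end $h$ and $k$ are defined on $\R$, and $\hr(a,b)=(k(b),h(a))$ maps $S$ to $S$.

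The map $\hr^2$ preserves time, so $kh-\id$ is constant. It vanishes on $A$, so $k=h^{-1}$. The function $v$ is not constant, as there are moving levels. The finite ends of $I'$ lie in $\Pi$, so $I'$ contains a component of $\R\setminus\Pi$.
\end{proof}

\subsection{Rigidity along an axis}

\begin{Proposition}\label{prop:rigid}
Let $\sigma:I\to X$ be an axis that is not an open map. Then either $h$ is affine and $\Pi=\emptyset$, or, after rescaling the metric, $h\in\PP^\pm$ and $\Pi=\pi\Zz$. In the second case $H$ acts on the plane as the full group $\PP^\pm$, where an increasing $g$ acts by $(g(a),g(b))$ and a decreasing $g$ by $(g(b),g(a))$.
\end{Proposition}
\begin{proof}
Let $S=I\times\R$. By transitivity, $\sigma$ is open at no point. So for each $r\in I$ and all small $\eta$, there are points $y$ arbitrarily close to $\sigma(r)$ such that $D_y=d(y,\sigma(\cdot))$ is positive on $[r-\eta,r+\eta]$. We use the following fact.
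\begin{itemize}
\item[$(*)$] If $D\in\D$ is positive on $[r-\eta,r+\eta]\subset I$ and $D(r)<\eta/4$, then $D$ has no segment of slope $\pm1$ over $[r-\eta/4,r+\eta/4]$.
\end{itemize}
Indeed, following such a segment downwards would lead to a corner. Over this interval, the graphs of $t\pm D$ are thus curves along which $a$ and $b$ are both strictly monotone.

An order preserving $g\in H$ acts on the plane by $(g^1(a),g^2(b))$. If $g(y,t)=(y',t')$, it maps the graphs of $t\pm D_y$ onto those of $t'\pm D_{y'}$. Let $H^+$ be the group of these pairs $(g^1,g^2)$, and let $\GG$ be its closure in the Polish group $\operatorname{Homeo}_+(\R)^2$. We show that $\GG$ is locally compact.

\emph{Step 1: if $g_n\in H^+$ tends to the identity near one point of $S$, it does so everywhere.} Let $U,V$ be the maximal open intervals, around the coordinates of that point, on which $g_n^1\to\id$ and $g^2_n\to\id$. If $U\times V\not\supset S$, some point $(a_1,b_1)\in S$ lies on an open side of this rectangle. By symmetry, assume that $a_1=\sup U$ and $b_1\in V$. Let $r_1$ be its level. Take $y$ very close to $\sigma(r_1)$ such that $(*)$ applies to $D_y$, and take $t$ such that the graph of $t+D_y$ contains $(a_1,b_1)$. Over a neighbourhood of $r_1$, the graph of $t-D_y$ lies in $U\times V$. So does the graph of $t+D_y$ to the left of $r_1$. Writing $g_n(y,t)=(y_n,t_n)$, we deduce that $t_n\to t$ and that $D_{y_n}\to D_y$ near $r_1$. Let $(a,b)$ be on the graph of $t+D_y$, near $(a_1,b_1)$. Then $g_n(a,b)$ is on the graph of $t_n+D_{y_n}$, and $g^2_n(b)\to b$. By strict monotonicity, $g_n^1(a)\to a$. This contradicts the maximality of $U$.

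\emph{Step 2: equicontinuity.} Fix $r_0,\eta,y$ such that $D_y\ge\mu>0$ on $[r_0-\eta,r_0+\eta]\subset I$ and $D_y(r_0)<\eta/8$. Let $(a_0,b_0)$ be the point of level $r_0$ and time $0$, and let $\epsilon=\min(\mu/4,\eta/40)$. Let $N$ be the neighbourhood of the identity on which $g$ and $g^{-1}$ move each coordinate by less than $\epsilon$, within distance $5\eta$ of $a_0$ and $b_0$. For $g\in N\cap H^+$ and $|t|\le\eta$, the point $(y',t')=g(y,t)$ satisfies $|D_{y'}-D_y|\le2\epsilon$ on $[r_0-\eta,r_0+\eta]$. So $(*)$ applies to every limit of such functions $D_{y'}$.

Let $g_n\in N\cap H^+$. By Helly's theorem we may assume that $g_n^1,g_n^2$ and their inverses converge pointwise on these intervals. Call $g^1,g^2$ the first two limits. Suppose that $g^1$ jumps at some $a$ within $\eta/10$ of $a_0$. Choose a continuity point $b$ of $g^2$ within $\eta/10$ of $b_0$, and $t$ such that $(a,b)$ is on the graph of $t+D_y$. A limit of the images of this graph contains the two points $(g^1(a\pm),g^2(b))$. This contradicts $(*)$. The same argument applies to $g^2$ and to the inverses. So all four limits are continuous there, and the convergence is locally uniform.

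It follows that $g_m^{-1}g_n$ and $g_mg_n^{-1}$ tend to the identity near $(a_0,b_0)$ as $m,n\to\infty$, hence everywhere by Step 1. Polish groups are complete for the two-sided uniformity, so $g_n$ converges in $\GG$. Thus $\GG$ is locally compact.

\emph{Step 3: the Lie algebra.} The group $\GG$ acts faithfully and transitively on $S$, so it is a Lie group by (F1). Its action on the coordinate $a$ contains the translations. So it is transitive, it is smooth in this coordinate, and it is generated by a Lie algebra $\mathfrak a$ of complete vector fields containing $\partial_a$. Their coefficients form a translation invariant space. By (F1), this space is spanned by $1$, by $\{1,a\}$ or by $\{1,e^{\kappa a}\}$, or it is the space of solutions of an equation $f'''=\kappa f'$. By completeness, either $\mathfrak a\subset\operatorname{span}(1,a)$, or $\mathfrak a=\operatorname{span}(1,\cos,\sin)$ after rescaling.

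The flow $\rho T_{-s}\rho$ acts by $a\mapsto h^{-1}(h(a)-s)$. So $h$ is smooth, and $-1/h'$ is a nowhere vanishing element of $\mathfrak a$. In the first case $h$ is affine. Its slope is not $-1$ since $v$ is not constant, so $\Pi=\emptyset$.

In the second case, $-h$ is the first component of $R_0\hr\in H^+$. So it normalizes $\mathfrak a$, and $h\in\PP^\pm$ by \eqref{eq:conj}. Then $v$ is periodic and has a critical point, which we move to $r=0$. Now $h$ has a fixed point with derivative $-1$, and an orientation reversing M\"obius map with this property is an involution. Hence $0\in\Pi$, and $\pi\in\Pi$ by \eqref{eq:pole}. The function $-1/h'\in\mathfrak a$ is not constant, so its least period is $2\pi$, and $\Pi=\pi\Zz$. Finally, $1$ and $-1/h'$ generate $\mathfrak a$, so the two flows $T_s$ and $\rho T_s\rho$ generate $\PP$.
\end{proof}

\subsection{The three types of spaces}

\begin{Lemma}\label{lem:fibre}
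Let $r\in\Lip(X)$ and $\pr(x,t)=(r(x),t)$. Assume that $\pr\circ\rho=\hr\circ\pr$, for a model mirror with $v$ not constant. Let $I$ be a component of $\R\setminus\Pi$. Then each $x\in r^{-1}(I)$ lies on a unique geodesic $\sigma_x:I\to X$ with $r\circ\sigma_x=\id$, called its \emph{meridian}. Every meridian is an axis.
\end{Lemma}
\begin{proof}
By transitivity, $r(X)$ contains $I$ if it meets $I$, which we assume. Say that $(r_1,r_2)$ \emph{lifts} if each point of level $r_1$ is at distance $|r_1-r_2|$ from exactly one point of level $r_2$. Equivalently, for $q_1,q_2$ on a null line of the plane with these levels, each point of $\pr^{-1}(q_1)$ is comparable with exactly one point of $\pr^{-1}(q_2)$. This property of $(q_1,q_2)$ is $H$-invariant.

By its symmetries, $v$ is not constant on $I$. So there are $r_*\in I$ and $\eta>0$ such that $v\ne c:=v(r_*)$ on $[r_*-2\eta,r_*)\subset I$. Apply Lemma~\ref{lem:wedge} at the value $c$, both to $X$ and to $\R$. We have $u_n=v_n\circ r$. So a point of level $r_1\in(r_*-\eta,r_*)$ is at distance $r_*-r_1$ from $\{u=c\}$. The corresponding point of the graph is not fixed, since its projection is not. Hence the nearest point is unique, and $(r_1,r_*)$ lifts.

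For $(s,s')$ in a compact set, the maps $T_s\hr T_{s'}$ send the point of level $r_*$ and time $0$ onto a set with nonempty interior. So a compact family of elements of $H$ sends it onto a neighbourhood of any given point of $I\times\R$. It follows that all the pairs $r_1<r_2$ close to a given point of $I$ lift. Since $X$ is geodesic, lifting is transitive on increasing triples of levels. So all pairs $r_1<r_2$ in $I$ lift, and by symmetry so do the pairs $r_1>r_2$. This defines $\sigma_x$.

Finally, $\rho$ fixes $p_x$, and every point of the sheet of $\sigma_x$ is joined to $p_x$ by finitely many null segments of the sheet. Uniqueness of lifts gives $\rho\iota=\iota\hr$ along these segments.
\end{proof}

\begin{Proposition}\label{prop:three}
If $\rho$ is a tilted mirror, one of the following holds:
\begin{enumerate}
\item[i)] $X$ is of graph type;
\item[ii)] $X$ is of spherical type and, after rescaling, $H$ acts on $M_X$ as the group $\PP^\pm$, along the sheets of the meridians and on the worldline of a vertex $o$;
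\item[iii)] $X=\R\times Z$ is of Lorentzian type, $u(r,z)=\nu r+c$ with $0<\nu<1$, and $\rho$ acts on the sheet of each $\R\times\{z\}$ as the Lorentz reflection in the line $t=\nu r+c$. The function $r$ is a Busemann function.
\end{enumerate}
\end{Proposition}
\begin{proof}
Let $\sigma:I\to X$ be an axis.

\emph{Case $\Pi=\emptyset$.} Suppose that $\sigma$ is open. A geodesic issuing from a point of $\sigma(\R)$ starts along $\sigma$, and stays in it because $\sigma$ is unbranched. So $X=\sigma(\R)$ is a line or a circle.

Otherwise $h$ is affine. Reversing $\sigma$ if needed, $v(r)=\nu r+c$ with $\nu>0$. By Lemma~\ref{lem:wedge} for $\R$, the function $u_\infty\circ\sigma=\lim v_n$ has slope one, so $\sigma$ is a line. Set $r(x)=\lim_{s\to\infty}\big(d(x,\sigma(-s))-s\big)$. Then $t+r(x)$ is the infimum of the $a$ such that $(x,t)$ lies below some point of the ray $a$ of the sheet. Likewise, $t-r(x)$ is the supremum of the $b$ such that $(x,t)$ lies above some point of the ray $b$. Hence $\pr\circ\rho=\hr\circ\pr$, and Lemma~\ref{lem:fibre} gives $X=\R\times Z$. The group $H$ acts in the same way on all the sheets. The flows $T_s$ and $\hr T_s\hr$ generate all the translations of the plane, and the linear part of $\hr R_0$ is a nontrivial boost. Since these maps preserve the order of $M_X$, we obtain iii).

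\emph{Case $\Pi\neq\emptyset$.} Reparametrize $\sigma$ so that $I=(0,L)$ with $L\le\infty$, and let $o=\sigma(0+)$. By continuity, $\rho(o,t)=(o,h(t))$. As in Lemma~\ref{lem:std}~c), the function $r=d(\cdot,o)$ satisfies $\pr\circ\rho=\hr\circ\pr$. So the complement of $V=r^{-1}(\Pi)$ is partitioned into meridians.

Every $x\in V\setminus\{o\}$ is the end of a meridian, as one sees on a geodesic from $o$ to $x$. So $\rho$ preserves its worldline, and acts on it by $t\mapsto h(t+r(x))+r(x)$. Applying this to null pairs and using \eqref{eq:pole}, we get
\begin{equation}\label{eq:parity}
d(x,x')\in r(x)-r(x')+2\Pi\qquad\text{for all }x,x'\in V.
\end{equation}
In particular, a geodesic segment meets $V$ finitely many times. If all meridians are open maps, $X$ is therefore a star or a graph with edges of length $L$.

Otherwise Proposition~\ref{prop:rigid} applies, and we may take $L=\pi$. Two nearby points of $X\setminus V$ have meridians whose corresponding ends are less than $2\pi$ apart, hence equal by \eqref{eq:parity}. So $X$ is glued along $V$ from pieces, each consisting of the meridians with two given ends. The parity of $r/\pi$ makes the underlying graph bipartite.

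It remains to prove \eqref{eq:cos} for two distinct meridians $\sigma,\tilde\sigma$ of one piece. We may parametrize them by $(0,\pi)$, since the map $(a,b)\mapsto(a-2\pi,b)$ commutes with $\PP$. Let $\delta=d(\sigma(\frac\pi2),\tilde\sigma(\frac\pi2))\in(0,\pi]$. The function of two points of the strip
\begin{equation}\label{eq:Q}
Q=\frac{\cos(t'-t)-\cos r\cos r'}{\sin r\sin r'}=1-2\,\frac{\sin\frac{a-a'}2\,\sin\frac{b-b'}2}{\sin\frac{a-b}2\,\sin\frac{a'-b'}2}
\end{equation}
is $\PP$-invariant, because the last fraction is a cross-ratio. If $\delta<\pi$, the set $E=\{Q=\cos\delta,\ 0<t'-t<\pi\}$ is a connected 3-manifold and a component of $\{Q=\cos\delta\}$. The group $\PP$ acts on it with discrete stabilizers, hence transitively. One pair in $E$ gives a null pair between the two sheets, so they all do. This is \eqref{eq:cos}. If $\delta=\pi$, we use that $(r,t)\mapsto(\pi-r,t+\pi)$ commutes with $\PP$. It gives $d(\sigma(r),\tilde\sigma(\pi-r))=\pi$ for all $r$. The triangle inequality then yields $d(\sigma(r),\tilde\sigma(r'))=\min(r+r',2\pi-r-r')$, which is \eqref{eq:cos} again.
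\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
ii)$\Rightarrow$i) is trivial, and i)$\Rightarrow$iii) is Proposition~\ref{prop:three}. We prove iii)$\Rightarrow$ii).

In the Lorentzian type, apply $\Lambda_\theta$ on every sheet. In the graph type, subdivide the edges to make the graph bipartite, with edges of length $L$. Let $r$ be the distance to one class of vertices, or to the centre of the star. Take a non-affine increasing homeomorphism $g$ of $\R$, commuting with $T_{2L}$ unless $X$ is a star. Apply $(a,b)\mapsto(g(a),g(b))$ on the sheet of every edge. These maps agree on the worldlines of the vertices, and the order of $M_X$ is generated by the orders of the sheets. So we get an automorphism, which is not standard.

In the spherical type, do the same on the meridians, with $g\in\PP$ not a translation. For two meridians of one piece with $0<\delta<\pi$, the order is bounded by the invariant set $E$ above, so it is preserved. The remaining pairs follow by continuity of \eqref{eq:cos}. The orders of the pieces generate that of $M_X$.
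\end{proof}

\section{Recovering the metric over specific spaces}\label{sec:3}

We fix an isomorphism $\Phi:M_X\to M_Y$, with its mirrors $\rho_s$ and its flow $T'_s$. A worldline preserved by $T'$ is an orbit of $T'$, so $\Phi$ maps it onto a worldline.

\subsection{Graph type and spherical type}

\begin{Proposition}\label{prop:graph}
If $X$ is of graph type, then $X$ and $Y$ are similar.
\end{Proposition}
\begin{proof}
Suppose that $X$ is a line or a circle. Then $M_Y$ is a surface, so the interior of every geodesic of $Y$ is open, by invariance of domain. Every point of $M_X$ is interior to a ray, so every point of $Y$ is interior to a geodesic. Hence $Y$ is a line or a circle. It is of the same kind as $X$, because $M_X$ and $M_Y$ are homeomorphic.

Otherwise $X$ has a vertex $o$ of degree other than two. Its worldline is a component of the set where $M_X$ is not locally a plane. So it is preserved by $T'$, and $\Phi(o,t)=(o',g(t))$. The mirror $\rho_s$ acts on it by $h_s=g^{-1}(2s-g(\cdot))$. Let $\Pi_s$ be the group given by \eqref{eq:pole} for $h_s$, and let $\Pi=\bigcap_s\Pi_s$. If $\Pi=\R$, no $\rho_s$ is tilted and $\Phi$ is standard.

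Assume that $\Pi\ne\R$, and put $r=d(\cdot,o)$. By Lemma~\ref{lem:fibre}, each point with $r\notin\Pi$ is interior to an unbranched geodesic parametrized by $r$. If $\Pi=\{0\}$, then $X$ is a star with centre $o$. If $\Pi=L\Zz$, then $X$ is a bipartite graph with vertex set $r^{-1}(\Pi)$ and edges of length $L$. In that case the flow $g^{-1}T_sg$ commutes with $T_{2L}$, so some multiple $g/\lambda$ commutes with $T_{2L}$ by \eqref{eq:conj}. In both cases, the proof of Theorem~\ref{thm:A} gives an automorphism $\Psi$ acting by a multiple of $g$ on the worldline of $o$. Then $\Phi\Psi^{-1}$ is standard by Lemma~\ref{lem:std}~c).
\end{proof}

\begin{Proposition}\label{prop:sph}
Let $X$ be geodesic and not of graph type. Let $G$ be the group generated by the $T_s$, $R_0$ and the $\rho_s$. Assume that no mirror in $G$ is as in Proposition~\ref{prop:three}~iii). Then $\Phi\Psi$ is standard for some order preserving $\Psi\in G$.
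\end{Proposition}
\begin{proof}
Every tilted mirror in $G$ is as in Proposition~\ref{prop:three}~ii). If $\Phi$ is not standard, translate time in $Y$ so that $\rho_0$ is tilted. Every decreasing involution in $\PP^\pm$ is conjugate to $-\id$ under $\PP$. So, composing $\Phi$ with an element of $G$, we may assume that $\rho_0=R_0$.

If $\Phi$ is still not standard, the open set $O$ of the $s$ such that $\rho_s$ is tilted is nonempty. For $s\in O$, the group $H_s\subset G$ generated by the time translations, $R_0$ and $\rho_s$ is a copy of $\PP^\pm$. It is also generated by the time translations, $R_0$ and any one of its mirrors other than the $R_c$. Let $E$ be the set of the $s$ such that $\rho_s$ is some $R_c$, that is, such that $T'_{2s}$ is a time translation. This is a closed subgroup disjoint from $O$, so it is countable.

Fix $s\in O\setminus\mathbb QE$. Let $s'\in O$ satisfy $ms=m's'$ for nonzero integers $m,m'$. The mirror $\rho_{ms}=(\rho_s\rho_0)^m\rho_0$ belongs to both $H_s$ and $H_{s'}$, and it is not an $R_c$. Hence $H_{s'}=H_s$ and $T'_{2s'}\in H_s$. These $s'$ generate a dense subgroup of $\R$. So $T'$ preserves the worldline of the vertex $o$ given by $\rho_s$, and acts on it through $\PP$. By \eqref{eq:conj}, $\Phi(o,t)=(o',\lambda k(t))$ with $k\in\PP$. Take $\Psi\in H_s$ acting by $k^{-1}$, and apply Lemma~\ref{lem:std}~c).
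\end{proof}

These two propositions prove Theorem~\ref{thm:B}~b).

\subsection{Lorentzian type and two normed planes}

\begin{Theorem}\label{thm:C}
Let $X$ be a geodesic space of Lorentzian type other than a line, and let $\Phi$ be non-standard. After rescaling $Y$ and translating time, there are decompositions $X=\R\times Z$ and $Y=\R\times Z$, and some $\theta\ne0$, such that $\Phi$ acts by $\Lambda_\theta$ on the sheet of each $\R\times\{z\}$.
\end{Theorem}
\begin{proof}
By connectedness, $X$ contains disjoint lines that stay arbitrarily close to each other. In a space of graph or spherical type, two lines that stay close share a vertex. So $X$ is of neither type. The same holds for $Y$: otherwise $Y$ would be of graph type or not of Lorentzian type, hence similar to $X$. All tilted mirrors of $M_X$ and $M_Y$ are therefore as in Proposition~\ref{prop:three}~iii), and their functions are onto $\R$.

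Let $\rho_s$ be tilted, with fixed set $\{t=\nu r+c\}$. For $\tau\neq0$, the mirror $T_\tau\rho_sT_{-\tau}$ has a fixed set disjoint from this one. Transported to $M_Y$, its function omits the value $s$, so it is constant. Thus the preimages of the slices of $M_Y$ are exactly the sets $\{t-\nu r=\text{const}\}$. Meridians are determined by $r$, so all the $\rho_{s'}$ act by parallel Lorentz reflections on the same sheets. Hence $T'_{2s'}=\rho_{s'}\rho_0$ is a translation along the lines $r-\nu t=\text{const}$, by an amount linear in $s'$. These lines are the preimages of the worldlines of $Y$, which gives the result.
\end{proof}

For $X=Y=\R^n$ with $n\ge2$, the Busemann function $r$ is affine. So $\Phi$ differs from a standard map by an ordinary boost, and we recover the Alexandrov--Zeeman theorem.

\begin{Example}[The last assertion of Theorem~\ref{thm:B}]
For $\kappa\in\{0,\frac12\}$, let $X_\kappa$ be the plane whose unit ball $B_\kappa$ is the closed convex hull of the points
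\[\big(\tanh(n+\kappa),\ \pm1/\cosh(n+\kappa)\big),\qquad n\in\Zz.\]
The order of $M_{X_\kappa}=\R^3$ is given by the closed convex cone spanned by the vectors $(r,z,t)=(\sinh(n+\kappa),\pm1,\cosh(n+\kappa))$. The boost $\Lambda_{1/2}$ maps the first cone onto the second. So $\Lip(X_0)$ and $\Lip(X_{1/2})$ are order isomorphic.

By the Mazur--Ulam theorem, a similarity would give a linear map of $B_0$ onto $B_{1/2}$. It would preserve the horizontal axis, because $(\pm1,0)$ are the only accumulation points of the extreme points. But the horizontal supporting lines touch $B_0$ at a vertex and $B_{1/2}$ along an edge. So the two planes are not similar.
\end{Example}

\subsection{Compact spaces}

\begin{proof}[Proof of Theorem~\ref{thm:B}~a)]
Let $X$ be compact. Then so is $Y$, since a slice of $M_Y$ is the image of a graph over $X$. It suffices to find isomorphisms $\Phi_n:M_X\to M_Y$ and $\lambda>0$ such that
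\begin{equation}\label{eq:goal}
t\circ\Phi_n-\lambda t\to0\quad\text{uniformly}.
\end{equation}
Indeed, $\Phi_n$ then maps short order intervals into short order intervals, and so does $\Phi_n^{-1}$. By the Arzel\`a--Ascoli theorem, a subsequence converges to an isomorphism, which is standard by Lemma~\ref{lem:std}~a).

\emph{Step 1: the case where $\Phi(o,t)=(o',g(t))$ for some $o$.} Consider the automorphisms of $M_X$ that preserve the worldline of $o$. Let $K$ be the closure of the group that they induce on it. By Lemma~\ref{lem:std}~c), $K$ commutes with the translation by $2\max d(\cdot,o)$. It contains the $T_s$ and the $g^{-1}T_sg$. By (F2) and \eqref{eq:conj}, $g=\lambda k$ with $k\in K$. Take automorphisms $\Psi_n$ whose actions on the worldline converge to $k^{-1}$. By periodicity and Lemma~\ref{lem:std}~c), the maps $\Phi\Psi_n$ satisfy \eqref{eq:goal}.

\emph{Step 2: reduction to a line or a circle.} Let $C$ be the set of the points joined to a given point of $X$ by a rectifiable path, with its length metric. It is complete and geodesic, since $X$ is compact. Two points of $M_C$ are ordered iff they are joined by an increasing path in $M_X$. So $\Phi$ restricts to an isomorphism $M_C\to M_{C'}$, where $C'$ is the analogous subset of $Y$, and the mirrors $\rho_s$ restrict to $M_C$.

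If $C$ is a point, or a graph with a vertex of degree other than two, then $T'$ preserves a worldline and Step 1 applies. An anti-automorphism of $M_X$ maps a slice to a bounded graph, so its fixed points have bounded time. This excludes Proposition~\ref{prop:three}~iii) for the restrictions to $M_C$ of the elements of $G$. So if $C$ is not of graph type, Proposition~\ref{prop:sph} gives an automorphism $\Psi$ of $M_X$ such that $\Phi\Psi$ is standard on $M_C$, and Step 1 applies again.

We may thus assume that $C$ is a line or a circle, and that some $\rho_s$ is tilted on $C$. By Proposition~\ref{prop:graph}, $C'$ is of the same kind. Parametrize both by $\R$ with unit speed, and call $\sigma$ the parametrization of $C$. For suitable orientations, $\Phi$ lifts to the plane as $(g_1(a),g_2(b))$. Let $G_0$ be the group of the pairs of increasing homeomorphisms that lift, in this way, automorphisms of $M_X$ preserving $M_C$. It contains the diagonal translations and the pairs $(g_1^{-1}T_sg_1,\,g_2^{-1}T_sg_2)$.

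Let $\ell<\infty$ be the supremum of the lengths of the intervals on which $\sigma$ is isometric for the metric of $X$. We have $\ell>0$. Indeed, the function $u_\infty$ of Lemma~\ref{lem:wedge} has slope one on an interval of $C$, and it is a limit of restrictions of elements of $\Lip(X)$. Null pairs are preserved, so each component $\psi$ of an element of $G_0$ satisfies $\psi(a+2\ell)\le\psi(a)+2\ell$. Applying this also to $\psi^{-1}$, we see that $\psi$ commutes with $T_{2\ell}$.

By (F2), the closures of the two projections of $G_0$ are among our three model groups. Conjugation by $R_0$ shows that they are the same group $K$. By \eqref{eq:conj}, $g_i=\lambda_ik_i$ with $k_i\in K$. The time $(a+b)/2$ is bounded on the curve $g_1(a)+g_2(b)=0$, so $\lambda_1=\lambda_2=\lambda$. If $K$ is the translation group, Step 1 applies. Otherwise, after rescaling, $\bar K=K/2\pi\Zz$ is $PSL_2(\R)$ or $\operatorname{Homeo}_+(S^1)$. Let $\GG$ be the closure of the image of $G_0$ in $\bar K^2$.

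\emph{Step 3: either $\GG=\bar K^2$, or $\GG$ is the graph of a homomorphism $\alpha:\bar K\to\bar K$.} The closed group $N=\{\varphi\,|\,(\id,\varphi)\in\GG\}$ is normal in $\bar K$, because the projections of $\GG$ are dense. If $N=\bar K$, then $\GG=\bar K^2$. So, by simplicity, assume that $N$ is trivial. We claim that if $(\psi_n,\varphi_n)\in\GG$ and $\psi_n\to\id$, then $\varphi_n\to\id$. This is clear if the $\varphi_n^{\pm1}$ are equicontinuous, since all the limit points lie in $N$.

Otherwise, pass to a subsequence, and to inverses if needed. For every small $\delta>0$ there are then $\epsilon_n\to0$ such that $f_n=\varphi_nT_{\epsilon_n}\varphi_n^{-1}$, lifted to $\R$, satisfies $f_n\ge\id$ and $\max(f_n-\id)=\delta$. By monotonicity, the mean $\mu_n$ of $f_n-\id$ lies in $[\delta^2/4\pi,\delta]$. Compose $\lfloor1/\mu_n\rfloor$ conjugates of $f_n$ by independent uniform random rotations. The displacement of a given point is a sum of independent variables with values in $[0,\delta]$. Its mean is within $\delta$ of $1$, and its variance is at most $\delta$. Apply Chebyshev's inequality on a finite net, and use monotonicity. When $\delta$ is small, some such composition is uniformly as close to $T_1$ as we wish, for every $n$.

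For fixed $\delta$, the number of factors is bounded, and $\psi_nT_{\epsilon_n}\psi_n^{-1}\to\id$. So the corresponding first components tend to $\id$. Hence $(\id,T_1)\in\GG$, a contradiction. This proves the claim. By completeness for the two-sided uniformity, the first projection of $\GG$ is then closed. So it is onto, and $\GG$ is a graph.

\emph{Step 4: conclusion.} The group $\GG$ contains a pair $(\psi_1,\psi_2)$ such that $k_1\psi_1$ and $k_2\psi_2$ are rotations. This is obvious if $\GG=\bar K^2$. In the other case, $\alpha$ fixes the rotations and maps $k_1^{-1}T_sk_1$ to $k_2^{-1}T_sk_2$. So $k_2\alpha(k_1)^{-1}$ commutes with all rotations and is one of them, and the pair $(k_1^{-1},\alpha(k_1)^{-1})$ works.

Approximate this pair by automorphisms $\Psi_n$ of $M_X$. Then $\Phi_n=\Phi\Psi_n$ lifts to a map of the plane that is uniformly $o(1)$-close to $\lambda\id$ followed by a translation. After a time translation, \eqref{eq:goal} holds on $M_C$. Moreover, the preimage under $\Phi_n$ of a worldline of $C'$ stays within $o(1)$ of a worldline of $C$. Every $w\in M_X$ forms null pairs with two points $q^-\le w\le q^+$ of this preimage. The time of $w$ is the average of the times of $q^\pm$, up to a uniform $o(1)$. The time of $\Phi_nw$ is exactly the average of the times of $\Phi_nq^\pm$. So \eqref{eq:goal} holds on all of $M_X$.
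\end{proof}

\section*{Appendix}
\subsection*{Proof of Lemma~\ref{lem:dict}}

For $p=(x,t)$, let $k_p=t-d(\cdot,x)$. Then $k_p\le f$ iff $t\le f(x)$, and $k_p\le k_q$ iff $p\le q$. We claim that the $k_p$ are exactly the $f\in\Lip(X)$ with the following two properties:
\begin{enumerate}
\item[1)] if $f=\max(f_1,f_2)$ with $f_1,f_2\in\Lip(X)$, then $f=f_1$ or $f=f_2$;
\item[2)] every increasing sequence with no upper bound in $\Lip(X)$ has a term above $f$.
\end{enumerate}
Each $k_p$ has both properties. Conversely, 2) applied to the sequence $k_{(x_0,n)}$ shows that $m=\sup f$ is finite. The sets $A(y,\epsilon)=\{x\,|\,f(x)-d(x,y)>f(y)-\epsilon\}$ are nonempty, and any two of them meet. Otherwise, the suprema of the $k_{(x,f(x))}$ over their two complements would contradict 1). If $f(y)>m-\epsilon$, then $A(y,\epsilon)$ lies in the ball of radius $2\epsilon$ around $y$. So a maximizing sequence is Cauchy, and converges to some $x_*$ with $f(x_*)=m$. Every $A(y,\epsilon)$ meets $A(x_*,\epsilon)$, whence $f(y)\le m-d(x_*,y)+3\epsilon$. Thus $f=k_{(x_*,m)}$.

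Both properties depend only on the order. So $Jk_p=k_{\Phi(p)}$ defines an isomorphism $\Phi$, which maps the hypograph of $f$ onto that of $Jf$.

Now let $\Phi$ be any isomorphism. By completeness, an increasing sequence of $M_X$ with an upper bound converges to its supremum. So $p\ll q$ iff every increasing sequence with supremum $q$ has a term above $p$; for the converse, use $T_{-1/n}q$. Hence $\Phi$ preserves $\ll$ and null pairs. It is a homeomorphism, because the sets $\{q\,|\,p\ll q\ll p'\}$ form a basis of the topology. The hypographs of the 1-Lipschitz functions are the nonempty proper closed lower sets, and the graphs are their boundaries. So $\Phi$ preserves both families and comes from a unique $J$. Finally, $X$ is geodesic iff every null pair is joined by an increasing path. \qed

\end{document}
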